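\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bmeta}{\boldsymbol\eta}
\newcommand{\fn}{\mathfrak n}
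\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{\underline{rk}}
\DeclareMathOperator{\dimv}{\underline{dim}}

\title{A generic classification of all representations of affine GLS algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pfeifer classified the generic locally free modules over the Gei\ss--Leclerc--Schr\"oer algebras of affine type with minimal symmetrizer. We remove the hypothesis of local freeness, over an algebraically closed field of any characteristic. On every irreducible component of every module variety, the generic module is a direct sum of a $\tau$-rigid module, stable modules whose rank vector is the null root, and a bounded number of sporadic modules. Up to reflection functors the sporadic modules form finitely many families. Each family has a generic normal form whose entries are $0$, $1$ and free parameters; we construct such normal forms for GLS algebras of any type. We determine the affine types in which no sporadic family has a parameter. In general the number of parameters of a generically indecomposable component is bounded, and this fails for every non-minimal symmetrizer.
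\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gei\ss, Leclerc and Schr\"oer \cite{GLS17} attach a finite-dimensional algebra $H=H(C,D,\Omega)$ to a generalized Cartan matrix $C$, a symmetrizer $D$ and an acyclic orientation $\Omega$. These GLS algebras extend path algebras to the symmetrizable case. For affine $C$ they are often representation wild. Nevertheless, Pfeifer \cite{Pfe23} classified their generic locally free modules when $D$ is minimal and the characteristic is $0$. His main theorem writes each generically locally free irreducible component of a module variety as
\begin{equation}\label{eq:pfeifer}
\overline{\cZ(\bmeta)^m\oplus\cO(W)}.
\end{equation}
Here $W$ is $\tau$-rigid, and the component $\cZ(\bmeta)$ of the primitive null root is the closure of a $1$-parameter family of orbits.

Locally free modules only occur in dimension vectors divisible by $D$, and less is known about the remaining components. Pfeifer describes those of defect zero in type $\tilde{BC}_1$. Dong, Lin, Lu and Ruan \cite{DLLR26} study the representation tame GLS algebras, and Bobi\'nski and Schr\"oer \cite{BS19} study algebras all of whose module varieties are irreducible. Fei \cite{Fei26} shows that a module variety of a GLS algebra can be reducible even when it contains locally free modules.

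The present article extends Pfeifer's classification to all irreducible components. New summands appear, and they can have many parameters. Our Main Theorem \ref{thm:main} says that there are only finitely many families of them up to reflection functors. We also determine when \eqref{eq:pfeifer} holds for all components, with $W$ no longer required to be $\tau$-rigid. In contrast with the locally free case, where canonical decompositions do not depend on the symmetrizer \cite{GLS18}, the minimality of $D$ turns out to be necessary.

\subsection{Conventions}

The field $K$ is algebraically closed, of arbitrary characteristic, and modules are finite-dimensional. Let $C=(c_{ij})$ have size $n$ and let $D=\operatorname{diag}(c_1,\dots,c_n)$. We assume that $C$ is connected, except when we pass to subquivers. Let $Q$ be the acyclic quiver with $|\gcd(c_{ij},c_{ji})|$ arrows between $i\neq j$, oriented by $\Omega$. For an arrow $\alpha\colon i\to j$ put $k_\alpha=\gcd(c_i,c_j)$. The algebra $H$ is obtained from $KQ$ by adding a loop $\varepsilon_i$ at each vertex and imposing
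\[
\varepsilon_i^{c_i}=0,\qquad \varepsilon_j^{c_j/k_\alpha}\alpha=\alpha\,\varepsilon_i^{c_i/k_\alpha}.
\]
Set $H_i=K[\varepsilon_i]/(\varepsilon_i^{c_i})$. The second relation says that $\alpha$ is linear over the common subring $H_\alpha\cong K[y]/(y^{k_\alpha})$ of $H_i$ and $H_j$. A module $M$ is \emph{locally free} if each $M_i$ is free over $H_i$. For any $M$ we put $\rk M=D^{-1}\dimv M\in\bQ^n$.

A \emph{component} is an irreducible component of a module variety $\Rep(H,\bd)$. The orbit of $M$ is $\cO(M)$. The \emph{number of parameters} $c_H(\cZ)$ is the codimension in $\cZ$ of a generic orbit. By \cite[Theorems 1.1 and 1.2]{CBS02}, every component is of the form $\overline{\cZ_1\oplus\dots\oplus\cZ_t}$ for generically indecomposable components $\cZ_j$. They are unique up to order, and $\Ext^1_H$ vanishes generically on $\cZ_j\times\cZ_k$ for $j\ne k$.

We name affine types as in \cite{Pfe23}. Table \ref{tab:types} lists the non-symmetric ones.

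\begin{table}[h]
\[
\begin{array}{lll}
\text{Type}&\text{Minimal symmetrizer}&\text{Null root }\bmeta\\ \hline
\tilde B_\ell,\ \ell\ge2&(1,2,\dots,2,1)&(1,1,\dots,1,1)\\
\tilde C_\ell,\ \ell\ge2&(2,1,\dots,1,2)&(1,2,\dots,2,1)\\
\tilde{BC}_\ell,\ \ell\ge1&(1,2,\dots,2,4)&(2,2,\dots,2,1)\\
\tilde{BD}_\ell,\ \ell\ge3&(1,2,\dots,2;2,2)&(2,2,\dots,2;1,1)\\
\tilde{CD}_\ell,\ \ell\ge3&(2,1,\dots,1;1,1)&(1,2,\dots,2;1,1)\\
\tilde F_{4,1}&(1,1,2,2,2)&(2,4,3,2,1)\\
\tilde F_{4,2}&(2,2,1,1,1)&(1,2,3,2,1)\\
\tilde G_{2,1}&(1,3,3)&(3,2,1)\\
\tilde G_{2,3}&(3,1,1)&(1,2,1)
\end{array}
\]
\caption{A type with index $\ell$ has $\ell+1$ vertices. They are listed along a path; two entries after a semicolon are leaves attached to its last vertex.}
\label{tab:types}
\end{table}

\subsection{Irreducible components}

The \emph{Jordan type} $\mu$ of a module records the multiplicities of the Jordan blocks $J_1,\dots,J_{c_i}$ of each loop $\varepsilon_i$. It is \emph{indivisible} if these multiplicities have greatest common divisor $1$. We write $\mu=\ba+\nu$, where $\ba\in\bN^n$ counts the free blocks $J_{c_i}$ and $\nu$ has no free blocks. The modules of type $\mu$ form an irreducible locally closed set, whose closure we denote by $\cZ(\mu)$. Thus every component is some $\cZ(\mu)$. A \emph{core} is a Jordan type $\nu$ without free blocks, possibly zero, such that $\cZ(\nu)$ is a component.

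\begin{theorem}[Sections \ref{sec:cores} and \ref{sec:affcores}]\label{thm:components}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The components of any GLS algebra are the $\cZ(\ba+\nu)$ with $\ba\in\bN^n$ and $\nu$ a core.
\item If $C$ is affine and $D$ is minimal, there are finitely many cores, and every non-zero core is indivisible.
\item Suppose in addition that all $c_i\le2$. Let $Q'$ be the full subquiver on the vertices with $c_i=2$. The cores are the dimension vectors of the rigid $KQ'$-modules which are direct sums of pairwise $\Hom$-orthogonal indecomposables.
\end{enumerate}
\end{theorem}

\subsection{Generic classification of all representations}

Call a component \emph{sporadic} if its generic module is indecomposable and not locally free. Reflection functors act on components, see Section \ref{sec:reflections}. They change the orientation and preserve the number of parameters.

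\begin{theorem}[Section \ref{sec:decomposition}]\label{thm:main}
Let $C$ be affine and $D$ minimal. Up to reflections there are only finitely many sporadic components. Every component $\cZ$ has a decomposition, unique up to order,
\[
\cZ=\overline{\cZ(\bmeta)^m\oplus\cO(W)\oplus\cY_1\oplus\dots\oplus\cY_s}
\]
with $W$ $\tau$-rigid and $\cY_1,\dots,\cY_s$ sporadic. There is a constant $\gamma$, depending only on $C$, such that
\[
s\le\gamma\qquad\text{and}\qquad m\le c_H(\cZ)\le m+\gamma .
\]
The generic module in $\cZ(\bmeta)$ is stable with respect to the defect, and $c_H(\cZ(\bmeta))=1$. Each of $\cZ(\bmeta),\cY_1,\dots,\cY_s$ has a normal form as in Theorem \ref{thm:linear}.
\end{theorem}

We do not enumerate the sporadic components or find the best $\gamma$. Example \ref{ex:growth} shows that $\gamma$ cannot be chosen independently of $C$.

\subsection{Linear families}

The families in the Main Theorem come from a result valid in all types.

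\begin{theorem}[Section \ref{sec:linear}]\label{thm:linear}
Let $H$ be any GLS algebra. Let $\mu$ be an indivisible Jordan type such that $\cZ(\mu)$ is generically indecomposable, and put $p=c_H(\cZ(\mu))$. There is a family of modules $(V_t)_{t\in\bA^p}$ such that:
\begin{enumerate}[label=(\roman*)]
\item the loops act by constant Jordan matrices, and every entry of the matrix of an arrow is $0$, $1$ or one of $t_1,\dots,t_p$;
\item $\cZ(\mu)=\overline{\bigcup_t\cO(V_t)}$;
\item the $V_t$ are pairwise non-isomorphic for $t$ in a dense open subset of $\bA^p$.
\end{enumerate}
\end{theorem}

For path algebras, Schofield \cite{Sch01} proved that the moduli space of an indivisible Schur root is rational. Normal forms related to (i) are studied by Kinser and Weist \cite{KW19}. Our proof modifies Belitski\u\i's algorithm, as presented by Sergeichuk \cite{Ser00}.

\subsection{Dense orbits and generic tameness}

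Pfeifer's formula extends to all components in exactly the following types.

\begin{theorem}[Sections \ref{sec:dense} and \ref{sec:families}]\label{thm:list}
Let $C$ be affine and $D$ minimal. Every component is of the form $\overline{\cZ(\bmeta)^m\oplus\cO(W)}$ for some module $W$ if and only if $C$ is symmetric or of type
\begin{equation}\label{eq:list}
\tilde B_2,\quad\tilde B_3,\quad\tilde C_\ell,\quad\tilde{CD}_\ell,\quad\tilde{BC}_1,\quad\tilde F_{4,2},\quad\tilde G_{2,3}.
\end{equation}
\end{theorem}

Finally, the generic modules detect the type of $C$. For related notions of generic representation type see \cite{CKW15} and \cite{KL25}.

\begin{corollary}[Section \ref{sec:tame}]\label{cor:tame}
Consider the generically indecomposable components of $H$.
\begin{enumerate}[label=(\roman*)]
\item Let $D$ be minimal. They are finite in number if and only if $C$ is of finite type. Their numbers of parameters are bounded if and only if $C$ is of finite or affine type.
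\item Let $C$ be affine. Their numbers of parameters are bounded if and only if $D$ is minimal.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

This section contains the numerical facts that we need.

\subsection{Forms and reflections}

The Ringel form and the Tits form on $\bQ^n$ are
\[
\langle\bv,\bw\rangle=\sum_ic_iv_iw_i-\sum_{\alpha\colon i\to j}\frac{c_ic_j}{k_\alpha}v_iw_j,\qquad q(\bv)=\langle\bv,\bv\rangle .
\]
Let $\be_i$ be the standard basis and $s_i\bv=\bv-(C\bv)_i\be_i$. If $i$ is a sink or a source, then $s_i$ is an isometry onto the Ringel form of the quiver with the arrows at $i$ reversed. Number the vertices so that $i$ is a sink after reversing at $1,\dots,i-1$, and put $\Phi=s_n\cdots s_1$.

We use two facts from \cite[Section 1]{DR76}. In finite type, $\Phi$ has finite order and fixes no non-zero vector, so for $\bv\ne0$ some $\Phi^k\bv$ has a negative entry. In affine type, let $\partial=\langle\bmeta,-\rangle=-\langle-,\bmeta\rangle$ be the \emph{defect}. There are $h\ge1$ and $\kappa>0$ with
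\begin{equation}\label{eq:coxeter}
\Phi^h\bv=\bv+\kappa\,\partial(\bv)\,\bmeta .
\end{equation}
Note that $\partial(\be_i)$ is negative at a sink and positive at a source. The \emph{regular cone} is
\[
\cR=\{\bv\in\bQ^n\mid\Phi^k\bv\ge0\text{ for all }k\in\bZ\}\subseteq\ker\partial .
\]
It consists of the vectors that stay non-negative under all sequences of reflections at sinks and sources.

\subsection{An unfolded quiver}

We use a variant of the unfolding in \cite{Pfe23}. The quiver $Q^\flat$ has vertices $(i,a)$ with $0\le a<c_i$. Each $\alpha\colon i\to j$ contributes an arrow $(i,a)\to(j,b)$ whenever $\lfloor ak_\alpha/c_i\rfloor=\lfloor bk_\alpha/c_j\rfloor$. For $\bv\in\bQ^n$ put $v^\flat_{(i,a)}=v_i$.

There are $|c_{ij}|$ arrows between $(i,a)$ and the vertices over $j\neq i$. Hence $\bv\mapsto\bv^\flat$ is an isometry for the Euler form $\langle-,-\rangle_\flat$ of $Q^\flat$, and it intertwines the Cartan matrices and the Coxeter transformations.

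\begin{lemma}\label{lem:connected}
If $D$ is minimal, then $Q^\flat$ is connected.
\end{lemma}

\begin{proof}
Identify $(i,a)$ with the interval $[a/c_i,(a+1)/c_i)$. Overlapping intervals over adjacent vertices are joined by an arrow. So the intervals containing a given $z\in[0,1)$ lie in one connected component. As $\gcd(c_i)=1$, each $z\in(0,1)$ is interior to some interval. Thus the connected component is a locally constant function of $z$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $C$ be affine and $\partial(\bv)=0$. If $(\Phi^k\bv)_i\ge0$ for all $k$ and all $i$ with $\eta_i=1$, then $\bv\in\cR$.
\end{lemma}

\begin{proof}
For minimal $D$, the quiver $Q^\flat$ is extended Dynkin with null root $\bmeta^\flat$. We may therefore assume that $H=KQ$. For the indecomposable projective $P_i$ and $k\ge0$ we have
\[
(\Phi^k\bv)_i=\langle\dimv\tau^{-k}P_i,\bv\rangle,\qquad \partial(\tau^{-k}P_i)=-\eta_i .
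\]
We prove $\langle\dimv P,\bv\rangle\ge0$ for indecomposable preprojective $P$ by induction on $-\partial(P)$. The case of defect $-1$ is the hypothesis. By \eqref{eq:coxeter} we may assume that $P$ is sincere.

Non-zero submodules of preprojective modules are preprojective and have negative defect. Hence a non-zero map $P_j\to P$ with $\eta_j=1$ is injective. Let $P'\subseteq P$ be maximal among the submodules of defect $-1$. It is indecomposable. A non-zero summand of $P/P'$ of non-negative defect would have a preimage of defect $\ge-1$, which is impossible. So $P/P'$ is preprojective, and the induction hypothesis applies to its summands.
\end{proof}

\section{Jordan types of representations}

Here $H$ is an arbitrary GLS algebra. We first reduce the description of components to cores and let reflection functors act on components. We then find stable modules in the fundamental region and construct linear families.

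\subsection{Modules of a fixed Jordan type}

Put $H_\circ=\prod_iH_i$. For $H_\circ$-modules $M,N$ let
\[
\bV(M,N)=\bigoplus_{\alpha\colon i\to j}\Hom_{H_\alpha}(M_i,N_j).
\]
If $M$ has type $\mu$, then $\bV_\mu=\bV(M,M)$ is the space of $H$-module structures on $M$. It is a bimodule over $\Lambda_\mu=\End_{H_\circ}(M)$, and isomorphism classes are the orbits of $G_\mu=\Lambda_\mu^\times$. Generic properties of $\cZ(\mu)$ can be read off from $\bV_\mu$. An $H_\circ$-decomposition of $M$ splits elements of $\bV_\mu$ into blocks, and the diagonal blocks are $H$-module structures on the summands.

For $H$-modules $M,N$ the map
\[
\delta_{M,N}\colon\Hom_{H_\circ}(M,N)\to\bV(M,N),\qquad f\mapsto(f_jM_\alpha-N_\alpha f_i)_\alpha
\]
has kernel $\Hom_H(M,N)$. If $M$ is locally free, its cokernel is $\Ext_H^1(M,N)$. We record three standard facts, for $M,N$ of types $\mu,\mu'$.
\begin{enumerate}[label=(D\arabic*)]
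\item\label{d:orbit} $\cO(M)$ is dense in $\cZ(\mu)$ if and only if $\delta_{M,M}$ is onto.
\item\label{d:sum} If $\delta_{M,N}$ and $\delta_{N,M}$ are onto, then $\cZ(\mu+\mu')=\overline{\cZ(\mu)\oplus\cZ(\mu')}$.
\item\label{d:euler} If $M$ or $N$ is locally free, then $\dim\ker\delta_{M,N}-\dim\operatorname{coker}\delta_{M,N}=\langle\rk M,\rk N\rangle$.
\end{enumerate}
The first and third are dimension counts; note that $H_i$ and $H_\alpha$ are self-injective. In the second, $G_{\mu+\mu'}\times\bV_\mu\times\bV_{\mu'}\to\bV_{\mu+\mu'}$ has surjective differential at $(1,M,N)$.

\begin{lemma}\label{lem:split}
Suppose that $B^m\oplus B'$ has a dense orbit in $\cZ(\mu)$. Let $\mu'$ have total dimension $d$, and put $e=2d\,|Q_1|\dim B$. If $m\ge e$, then $B^{m-e}$ is a direct summand of the generic module in $\cZ(\mu+\mu')$.
\end{lemma}

\begin{proof}
We may assume that the first diagonal block is $(B\otimes K^m)\oplus B'$. The off-diagonal blocks with target $B\otimes K^m$ are given by at most $e/2$ vectors in $K^m$. Those with source $B\otimes K^m$ are given by at most $e/2$ linear forms. Choose $K^m=U\oplus U'$ with $\dim U'\ge m-e$, such that $U$ contains the vectors and the forms vanish on $U'$. Then $B\otimes U'$ splits off.
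\end{proof}

\subsection{Cores}\label{sec:cores}

Call a module \emph{flexible} if it lies in $\cZ(\mu')$ for some $\mu'$ other than its own Jordan type. Then $\cZ(\mu)$ is a component if and only if its generic module is not flexible. A module with a flexible direct summand is flexible. The types with at most one non-free block at each vertex form open sets, since all powers of the loops have maximal rank. So they always give components.

\begin{proof}[Proof of Theorem \ref{thm:components}(i)]
Let $M=F\oplus N$ over $H_\circ$, with $F$ free of rank $\ba$, and make $N$ an $H$-module by the diagonal block. It suffices to show that $M\in\cZ(\mu)$ if and only if $\mu=\ba+\mu'$ with $N\in\cZ(\mu')$.

Suppose $N\in\cZ(\mu')$. The dimensions of $\bV(F,N')$ and $\bV(N',F)$ do not depend on $N'\in\cZ(\mu')$. So the choices for the other three blocks form a vector bundle over $\cZ(\mu')$. It is irreducible, contains $M$, and has generic type $\ba+\mu'$.

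Conversely, fix generators of $F_i$. Fix also linear forms on $M_i$ which vanish on $N_i$ and restrict to a basis of $(\operatorname{soc}F_i)^*$. For every module structure $M'$ on the same vector spaces they define $H_i$-linear maps
\[
H_i^{a_i}\to M'_i\to(H_i^*)^{a_i}.
\]
The composite is invertible for $M'=M$, hence for $M'$ near $M$. There $M'=F'\oplus N'$ over $H_\circ$, where $F'$ is the image of the first map and $N'$ is the kernel of the second. Trivialize the bundle $N'$ locally. This gives a morphism $M'\mapsto N'$ on a neighbourhood of $M$, which sends $M$ to $N$ and subtracts $\ba$ from Jordan types.
\end{proof}

\subsection{Reflections of components}\label{sec:reflections}

Put $\tilde M_i=\bigoplus_\alpha H_i\otimes_{H_\alpha}M_j$, where $\alpha$ runs over the arrows joining $i$ to some $j$. At a sink these arrows amount to an arbitrary $H_i$-linear \emph{in-map} $\tilde M_i\to M_i$. At a source they amount to an \emph{out-map} $M_i\to\tilde M_i$. Its kernel is the largest $H_i$-submodule killed by the arrows.

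Let $i$ be a sink, and let $H'$ be the algebra with the arrows at $i$ reversed. The reflection functor $F_i$ of \cite[Section 9]{GLS17} replaces $M_i$ by the kernel of the in-map. It is left exact. It restricts to an equivalence between $H$-modules with surjective in-map and $H'$-modules with injective out-map, and acts on their rank vectors by $s_i$.

These conditions define open subsets of the module varieties. Consider the variety of modules on $Q\setminus\{i\}$ together with an exact sequence of $H_i$-modules $0\to M_i'\to\tilde M_i\to M_i\to0$, all on fixed vector spaces. It is a principal bundle over each of the two open subsets, under a general linear group.

Hence, if the generic in-map on a component $\cZ$ is surjective, there is a component $F_i\cZ$ over $H'$ whose generic modules are the reflections of those of $\cZ$. We then say that $\cZ$ \emph{can be reflected} at $i$. The inverse operation is reflection at a source. Reflections preserve the number of parameters, generic indecomposability and generic local freeness.

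\begin{lemma}\label{lem:lf}
A generically indecomposable $\cZ(\ba)$ with $\ba\ne\be_i$ can be reflected at the sink $i$. If $C$ is of finite type, there is a finite set of locally free modules such that every $\cZ(\ba)$ is the orbit closure of a direct sum of them.
\end{lemma}

\begin{proof}
A generic map of free $H_i$-modules is split surjective or split injective. If the in-map is not surjective, its cokernel therefore splits off. In finite type it follows that every generically indecomposable $\cZ(\ba)$ becomes some $\cZ(\be_j)$ after a bounded number of reflections.
\end{proof}

\subsection{Stable locally free modules}

A non-zero module $M$ is \emph{stable} for a linear form $\theta$ if $\theta(\rk M)=0$ and $\theta(\rk T)<0$ for all submodules $0\ne T\ne M$ \cite{K94}. With $\le$ in place of $<$, it is \emph{semistable}. The semistable modules form an abelian length category whose simple objects are the stable ones.

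The next proof combines a dimension count of Schofield \cite{Sch92} with an identity of Kac \cite{Kac80}. The case $\br=\bmeta$ in characteristic $0$ is due to Pfeifer \cite{Pfe23}.

\begin{lemma}\label{lem:stable}
Let $D$ be minimal, and let $\br\in\bZ_{>0}^n$ satisfy $C\br\le0$. If $C\br=0$, assume that $\br$ is indivisible. Then the generic module in $\cZ(\br)$ is stable for $\theta=\langle\br,-\rangle-\langle-,\br\rangle$. In particular $c_H(\cZ(\br))=1-q(\br)$.
\end{lemma}

\begin{proof}
Let $T\subseteq F$ and $T'\subseteq F'$ be submodules of free modules over $K[y]/(y^k)$, with $F'$ of rank $r'$. Put $t_a=\dim y^aT/y^{a+1}T$, and define $t'_a$ likewise. Since $F'$ is injective, the maps $F\to F'$ sending $T$ into $T'$ have codimension
\[
\dim\Hom(T,F')-\dim\Hom(T,T')=\sum_at_a(r'-t'_a).
\]
Now let $T$ be an $H_\circ$-submodule of the free module of rank $\br$. Put $t_{(i,a)}=\dim\varepsilon_i^aT_i/\varepsilon_i^{a+1}T_i$ and $\bv=\br^\flat$. Apply the formula over each $H_i$ and each $H_\alpha$. The stabilizer of $T$ in $G_\br$ has codimension $\sum_ut_u(v_u-t_u)$. The elements of $\bV_\br$ preserving $T$ have codimension $\sum_{u\to w}t_u(v_w-t_w)$. The sums run over the vertices and arrows of $Q^\flat$.

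There are finitely many $T$ up to $G_\br$. Thus every submodule $T$ of a generic module satisfies $\langle\bt,\bv-\bt\rangle_\flat\ge0$.

Let $(-,-)$ be the symmetrization of $\langle-,-\rangle_\flat$, and put $z_u=t_u/v_u\in[0,1]$. Then
\[
(\bt,\bv-\bt)=\sum_u(\bv,\be_u)\,v_uz_u(1-z_u)-\sum_{u\to w}v_uv_w(z_u-z_w)^2\le0 .
\]
By Lemma \ref{lem:connected}, equality forces $z$ to be constant. For a proper non-zero $T$ this would give $C\br=0$ with $\br$ divisible. So the inequality is strict, and
\[
\theta(\rk T)=(\bt,\bv-\bt)-2\langle\bt,\bv-\bt\rangle_\flat<0 .
\]
Finally, stable modules have endomorphism ring $K$, and $\dim G_\br-\dim\bV_\br=q(\br)$.
\end{proof}

\subsection{Linear families}\label{sec:linear}

Belitski\u\i's algorithm reduces the blocks of a matrix problem one after another. We skip the square blocks on which the group acts by conjugation, so that no eigenvalues are extracted. The following lemma makes this possible. Its proof is an elementary form of the going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY00}.

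\begin{lemma}\label{lem:all}
Let $A$ be a representation of $\GL_p\times\GL_{p'}$ which is a direct sum of trivial representations and of copies of $\Mat_p$ and $\Mat_{p'}$ under conjugation. If there is an equivariant rational map from $A$ to the Grassmannian of $r$-planes in $S=\Mat_{p\times p'}$, then $r=0$ or $r=pp'$.
\end{lemma}

\begin{proof}
Represent the map by $\omega\in K[A]\otimes\bigwedge^rS$ with coprime coordinates. Then $\omega$ is a semi-invariant. Row and column indices grade $A^*$ and $S$ by $\bZ/p\times\bZ/p'$, with the matrix unit $E_{ij}$ of a square block in degree $i-j$. As $\omega$ is a weight vector for the diagonal torus, it is homogeneous.

The two cyclic permutation matrices $\sigma,\sigma'$ commute and preserve the grading of $A^*$. Choose a homogeneous basis $z_1,z_2,\dots$ of $A^*$ such that both send each $z_i$ into the span of the $z_j$ with $j\ge i$. Let $\omega_0\in\bigwedge^rS$ be the leading coefficient of $\omega$ for the lexicographic order with $z_1>z_2>\cdots$. It satisfies the Pl\"ucker relations, is homogeneous, and is an eigenvector of $\sigma$ and $\sigma'$.

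The corresponding $r$-plane is graded, so it is spanned by matrix units. It is stable under $\sigma$ and $\sigma'$, which together permute the matrix units transitively.
\end{proof}

Fix $\mu$ as in Theorem \ref{thm:linear} and drop it from the notation $\Lambda_\mu,G_\mu,\bV_\mu$. Consider the following data.
\begin{itemize}
\item A subalgebra $\Gamma=\Gamma_0\oplus\fn$ of $\Lambda$, with radical $\fn$ and $\Gamma_0=\prod_a\Mat_{n_a}$, where $\gcd(n_a)=1$. Let $e_a$ be the identities of the factors, $L=\Gamma_0^\times$ and $U=1+\fn$.
\item A decomposition $\bV=S_1\oplus S_2\oplus\cdots$ into simple $\Gamma_0$-bimodules such that each $\bV_l=\bigoplus_{j>l}S_j$ is a $\Gamma$-bimodule. We write $x_l$ for the coordinate of $x$ in $S_l$. If $S_l=e_aS_le_b$ with $a\ne b$, we call $l$ an \emph{edge}.
\item An irreducible closed $\Gamma^\times$-stable subset $X\subseteq\bV$. Let $X_l$ be the closure of its image in $\bV/\bV_l$.
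\end{itemize}
Let $T_l(x)\subseteq S_l=\bV_{l-1}/\bV_l$ be the image of $[\fn,x]\cap\bV_{l-1}$. Since $\fn$ annihilates $\bV_{l-1}/\bV_l$, this space depends only on $x$ modulo $\bV_{l-1}$. It is $\Gamma^\times$-equivariant in $x$. For $x,x'\in\bV/\bV_l$ with $x'-x\in S_l$ and $u\in\fn$, the equation $(1+u)x=x'(1+u)$ reads $[u,x]=x'-x$. Therefore
\begin{equation}\label{eq:fibre}
x'\in U\cdot x\iff x'-x\in T_l(x).
\end{equation}
We call the data a \emph{frame} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:slice} $G\cdot X$ is dense in $\bV$. On a dense open subset of $X$, points conjugate under $G$ are conjugate under $\Gamma^\times$.
\item\label{f:steps} Each $l$ is either \emph{bound}, meaning that $X_l\to X_{l-1}$ is birational, or \emph{free}, meaning that $X_l$ is the full preimage of $X_{l-1}$.
\item\label{f:linear} Call a free $l$ \emph{active} if $T_l(x)\ne S_l$ for generic $x\in X$. There is $x^0\in\bV$, commuting with $\Gamma_0$ and with zero active coordinates, such that $X$ contains
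\[
A=x^0+\bigoplus_{l\text{ active}}S_l .
\]
\end{enumerate}
In a frame, $U\cdot A$ is dense in $X$. Indeed, its image is dense in $X_l$ by induction on $l$. The inductive step is clear if $l$ is bound or active, and follows from \eqref{eq:fibre} otherwise. In particular, $T_l$ has the same generic dimension on $A$ as on $X$.

\begin{lemma}\label{lem:step}
If a frame has an active edge, there is a frame with smaller $\sum_an_a$.
\end{lemma}

\begin{proof}
Let $k$ be the first active edge, with $S_k=e_aS_ke_b\cong\Mat_{n_a\times n_b}$. Lemma \ref{lem:all} applies to $T_k$ on the image of $A$ in $\bV/\bV_{k-1}$. Hence $T_k(x)=0$ for generic $x\in X$.

For $x\in A$ we have $[e_a,x]\in\bV_{k-1}$. By conjugation, for generic $x\in X$ there is $e\in e_a+\fn$ with $[e,x]\in\bV_{k-1}$. Define
\[
f(x)=[e,x]+\bV_k\in S_k .
\]
This is independent of $e$ because $T_k(x)=0$. It is a rational map because $e$ solves linear equations. It is $\Gamma^\times$-equivariant because $e_a$ is central modulo $\fn$. Moreover $f(x)-x_k$ depends only on $x$ modulo $\bV_{k-1}$, and vanishes on $A$.

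Choose a dense open $\Gamma^\times$-stable $X^\circ\subseteq X$ on which \ref{f:slice} holds and $f$ is regular. Require also that it lies over the locus where $X_l\to X_{l-1}$ is an isomorphism, for each bound $l$. The free coordinates then identify $X^\circ$ with an open subset of an affine space.

Let $\iota\in S_k$ be the matrix with ones on the main diagonal and zeros elsewhere. Its $L$-orbit is dense. The equation $f(x)=\iota$ expresses $x_k$ by the earlier coordinates. So the closure $X'$ of $X^\circ\cap f^{-1}(\iota)$ is irreducible. In $X'$ the index $k$ is bound, and every other index remains bound or free. Also $\Gamma^\times\cdot X'$ is dense in $X$. Put
\[
\Gamma'=\{z\in\Gamma_0\mid z\iota=\iota z\}\oplus\fn .
\]
By equivariance of $f$, condition \ref{f:slice} holds for $\Gamma'$ and $X'$.

The first summand of $\Gamma'$ is block triangular. Let $\Gamma_0'$ be its block diagonal part. The sizes $n_a,n_b$ are replaced by $\min(n_a,n_b)$ and $|n_a-n_b|$, and a zero size is omitted. This lowers the sum and preserves the greatest common divisor.

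Cut each $S_l$ into the corresponding sub-blocks, ordered along a composition series over the block triangular algebra. The pieces of a bound index are bound, and those of a free index are free. This gives \ref{f:steps}.

If $l$ was free and not active, then $\bV_{l-1}\subseteq[\fn,x]+\bV_l$ for generic $x\in X'$. The radical of $\Gamma'$ contains $\fn$, so no piece of $l$ is active. Finally, the $L$-translates of $A^\iota=\{x\in A\mid x_k=\iota\}$ are dense in $A$. So $A^\iota$ meets $X^\circ$, whence $A^\iota\subseteq X'$. Thus \ref{f:linear} holds with base point $x^0+\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
In a block $J_s$ at $i$ with generator $v$, give $\varepsilon_i^av$ the degree $(a-\frac{s-1}2)/c_i$. Then $\Lambda$ is non-negatively graded. Its degree zero part is a product of matrix algebras whose sizes are the non-zero multiplicities in $\mu$.

Each space $\Hom_{H_\alpha}(J_s,J_{s'})$ has a homogeneous basis of $0$-$1$ matrices with disjoint supports. Each basis element contributes a simple bimodule to $\bV$. Order these by increasing degree. With $\Gamma=\Lambda$, $X=\bV$ and $x^0=0$ we obtain a frame.

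Apply Lemma \ref{lem:step} until there is no active edge. Then all elements of $A$ commute with the $e_a$. Since $G\cdot A$ is dense and the generic module is indecomposable, only one $e_a$ is left. Its size is $1$, so $\Gamma^\times=K^\times U$ and all $S_l$ are lines.

For active $l$ we now have $T_l=0$ generically on $A$. Two distinct points of $A$ first differ in an active coordinate. By \ref{f:slice} and \eqref{eq:fibre}, a dense open subset of $A$ meets each $G$-orbit at most once. Hence $\dim A=p$, and $A$ satisfies (ii) and (iii). The construction only cuts coordinate blocks into smaller ones and fills some of them with $\iota$ or $0$. This proves (i).
\end{proof}

\section{Affine GLS algebras}

Up to Section \ref{sec:tame} we assume that $C$ is affine and $D$ is minimal. We first bound the cores. A component with sufficiently many free blocks can then be reflected, and we show that it contains $\cZ(\bmeta)$ as a summand if this remains so forever. This leads to the Main Theorem. The last two subsections show where parameters occur.

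\subsection{Cores in affine type}\label{sec:affcores}

\begin{proof}[Proof of Theorem \ref{thm:components}(ii) and (iii)]
Let $\nu$ have no free blocks and let $N\in\cZ(\nu)$ be generic. It is supported on the full subquiver $Q'$ of vertices with $c_i>1$. We go through Table \ref{tab:types}.

\smallskip
\emph{All $c_i\le2$.} Here $Q'$ is a union of Dynkin quivers. An $H$-module on $Q'$ is a $KQ'$-module with a square-zero endomorphism, the setting of \cite{RZ17}. On $N$ this endomorphism is zero, and $N$ has an open orbit as a $KQ'$-module. So $N$ is flexible if and only if $\End_{KQ'}(N)$ contains a non-zero element of square zero. It contains none exactly when it is a product of copies of $K$. This proves (iii), and finiteness follows.

\smallskip
\emph{Types $\tilde{BC}_1$ and $\tilde G_{2,3}$.} Here $Q'$ is one vertex. A sum of two non-free blocks is flexible, so a core has at most one block.

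\smallskip
\emph{Type $\tilde G_{2,1}$.} Now $N$ is a generic map between sums of the $K[x]/(x^3)$-modules $J_1$ and $J_2$. First split off isomorphisms $J_s\to J_s$. What remains has zero source or target, or is given by a scalar matrix. So $N$ has a dense orbit, and is a direct sum of modules from a finite set, each with at most one block at either vertex.

Let $B$ be one of them, and choose $\lambda\in K\setminus\{0,-1\}$. On $B\oplus B$ let the loops act by
\[
x_t=\begin{pmatrix}x&t\\0&\lambda x\end{pmatrix},\qquad\text{so that}\qquad x_t^2=\begin{pmatrix}0&(1+\lambda)tx\\0&0\end{pmatrix},\quad x_t^3=0 .
\]
For $t=0$ this module is isomorphic to $B^2$ by rescaling bases. For $t\ne0$ its Jordan type is different. So $B^2$ is flexible, and there are finitely many cores.

\smallskip
\emph{Type $\tilde{BC}_\ell$ with $\ell\ge2$.} Let $y$ be the loop at the vertex with $c_i=4$. Write $x$ for $y^2$ and for the other loops on $Q'$. The arrows of $Q'$ are only required to commute with $x$. For $s\in\{1,3\}$, let the loop act on $J_s\oplus J_s$ by $\left(\begin{smallmatrix}y&t\\0&-y\end{smallmatrix}\right)$. Its square does not depend on $t$, and its $s$-th power is non-zero for $t\ne0$. Hence at this vertex a core contains each of $J_1$ and $J_3$ at most once.

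All other blocks of $\nu$ are free blocks for the algebra on $Q'$ obtained by setting $x=0$. This is a GLS algebra of finite type. If $B\ne0$ is a locally free module over it, lift its arrows to obtain a locally free $H$-module $\hat B$. The exact sequence $0\to B\to\hat B\to B\to0$ shows that $\hat B$ degenerates to $B^2$, so $B^2$ is flexible. By Lemmas \ref{lem:lf} and \ref{lem:split}, some such $B^2$ is a summand of $N$ once $\nu$ has sufficiently many blocks. So there are finitely many cores.

\smallskip
Finally, suppose a non-zero core is $k\nu'$ with $k\ge2$. In the last case it has no odd block at the vertex with $c_i=4$. In every case, therefore, some $N'$ has a dense orbit in $\cZ(\nu')$. By \ref{d:orbit} we get $N\cong N'^{\,k}$, which we have seen to be flexible.
\end{proof}

\subsection{Splitting off the null root}

By Lemma \ref{lem:stable}, the generic module in $\cZ(\bmeta)$ is $\partial$-stable and $c_H(\cZ(\bmeta))=1$.

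\begin{lemma}\label{lem:eta}
Let $\cZ(\mu)$ be a component of defect zero which can be reflected indefinitely at $1,\dots,n,1,\dots$. Then $\cZ(\mu+\bmeta)=\overline{\cZ(\bmeta)\oplus\cZ(\mu)}$.
\end{lemma}

\begin{proof}
We first show that a generic $M\in\cZ(\mu)$ is $\partial$-semistable. Let $T\subseteq M$, and apply the reflection functors to this inclusion. At each step $\rk F_iT=s_i\rk T+e\,\be_i$ with $e\ge0$. In the new orientation $i$ is a source. So the defect of the submodule does not decrease, and it increases if $e>0$.

The rank vectors of the reflections of $M$ are periodic. Thus, within a number of steps depending only on $\mu$, the submodule has the same rank vector after two different multiples of $nh$ steps. In between we must have $e=0$ throughout, so its defect is zero by \eqref{eq:coxeter}. Hence $\partial(\rk T)\le0$.

There are infinitely many non-isomorphic stable locally free modules $V$ of rank $\bmeta$. Choose one which is not a stable composition factor of $M$. Then $\Hom_H(V,M)=0=\Hom_H(M,V)$. By \ref{d:euler} both $\delta_{V,M}$ and $\delta_{M,V}$ are onto, and \ref{d:sum} applies.
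\end{proof}

\subsection{Components with a dense orbit}\label{sec:dense}

In the types \eqref{eq:list}, the quiver $Q'$ has no arrows, or it is $A_2$ with $c_i=2$ at both vertices. By Section \ref{sec:affcores}, a core then has at most one block at each vertex. So all module varieties are irreducible.

Call a component \emph{plain} if it is generically locally free, or if $C$ is one of the types \eqref{eq:list}. A plain component is determined by its rank vector. The next result proves the ``if'' part of Theorem \ref{thm:list}. It also recovers \eqref{eq:pfeifer}, which we need in all characteristics.

\begin{proposition}\label{prop:plain}
A plain component with rank vector $\br$ equals $\overline{\cZ(\bmeta)^m\oplus\cO(W)}$ for some $W$. Here $m=0$ if $\br\notin\cR$, and otherwise $m$ is the largest integer with $\br-m\bmeta\in\cR$.
\end{proposition}

\begin{proof}
Let $M$ be generic and let $i$ be a sink. Both $M_i$ and $\tilde M_i$ have at most one non-free block. In the types \eqref{eq:list} this holds because an arrow with $k_\alpha=1$ contributes a free module to $\tilde M_i$. Write
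\[
\tilde M_i=H_i^{a'}\oplus J_{s'},\qquad M_i=H_i^a\oplus J_s,\qquad 0\le s,s'<c_i .
\]
If $(s_i\br)_i\ge0$, then $a'>a$, or $a'=a$ and $s'\ge s$. So the generic in-map is onto, and we can reflect to a plain component.

If $(s_i\br)_i<0$, then $\Hom_{H_i}(\tilde M_i,M_i)$ is a cyclic $\End_{H_i}(M_i)$-module. To obtain a generator, take the identity on $H_i^{a'}$. If $a=a'$, add the inclusion $J_{s'}\subseteq J_s$. If $a>a'$, add a map $J_{s'}\to H_i\oplus J_s$ whose two entries generate their $\Hom$-modules. Thus $\Aut_{H_i}(M_i)$ has a dense orbit on the in-maps, and deleting the vertex $i$ does not change the number of parameters.

Proper subquivers are of finite type. Reflecting within the support and using induction on its size, we find that a plain component has a dense orbit if some $r_i$ is zero. By the same argument and its dual, it has a dense orbit if $\br\notin\cR$.

Plain components with rank vector in $\cR$ can be reflected indefinitely. By Lemma \ref{lem:eta}, it remains to find a dense orbit when $\br\in\cR$ and $\br-\bmeta\notin\cR$. By Lemma \ref{lem:cone}, after reflections there is a sink $i$ with $\eta_i=1$ and $r_i<1$. We are done if $r_i=0$, which includes the locally free case. So let $M_i=J_s$ with $0<s<c_i$.

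Suppose that $\tilde M_i$ is free. Replacing $J_s$ by $J_{s+1}$ gives a plain component of non-zero defect, which has a dense orbit. The map $\Hom(\tilde M_i,J_{s+1})\to\Hom(\tilde M_i,J_s)$ is onto and compatible with isomorphisms. So our component has a dense orbit too.

Otherwise $i$ is an inner vertex of $\tilde B_3$ or the first vertex of $\tilde F_{4,2}$, and $r_i=\frac12$. In type $\tilde B_3$ the adjacent leaf $j$ satisfies $r_j+(s_j\br)_j=2r_i=1$. In type $\tilde F_{4,2}$, reflect at the other vertices to reach the orientation $1\leftarrow2\leftarrow3\leftarrow4\leftarrow5$. There
\[
\partial(\br)=-2r_1-2r_2+r_3+r_4+r_5,\qquad(\Phi^2\br)_5=-2r_2+r_3+r_4,
\]
so $r_5+(\Phi^2\br)_5=2r_1=1$. In both cases two non-negative integers add up to $1$. Hence some reflection of $\br$ has a zero entry, and we are done.
\end{proof}

\subsection{Generic decomposition of all components}\label{sec:decomposition}

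Let $\beta$ bound the number of blocks in a core, for all orientations of $C$. Call a component $\cZ(\ba+\nu)$ \emph{large} if
\[
\ba\ge\bmeta\qquad\text{and}\qquad(s_i\ba)_i\ge\beta+\eta_i\quad\text{for every sink }i .
\]

\begin{lemma}\label{lem:small}
Only finitely many generically indecomposable components are not large.
\end{lemma}

\begin{proof}
We remove a bounded number of free blocks from $\ba$ to obtain a vector $\ba'$. If $a_j<\eta_j$, remove all blocks at $j$. If $(s_i\ba)_i<\beta+\eta_i$ at a sink $i$, remove at most $\beta+\eta_i$ blocks at the neighbours of $i$, so that $(s_i\ba')_i\le0$.

In the first case $\ba'$ is supported on a quiver of finite type. In the second, the generic in-map for $\ba'$ is split injective. Apart from summands of rank $\be_i$, the generic module then reflects to a generic locally free module vanishing at $i$. By Lemma \ref{lem:lf}, in both cases $\cZ(\ba')$ is the orbit closure of some $\bigoplus_jB_j^{m_j}$, with the $B_j$ taken from a fixed finite set.

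The dimension of $\ba-\ba'+\nu$ is bounded. If $\cZ(\ba+\nu)$ is generically indecomposable, Lemma \ref{lem:split} therefore bounds every $m_j$.
\end{proof}

\begin{lemma}\label{lem:reach}
Every sporadic component can be reflected, in finitely many steps, to a component which is not large.
\end{lemma}

\begin{proof}
We begin with two observations at a sink $i$. First, a component $\cZ(\ba+\nu)$ can be reflected if $(s_i\ba)_i\ge\beta$. Indeed, $\tilde M_i$ then has a free summand of rank $a_i+\beta$, while $M_i$ needs at most $a_i+\beta$ generators.

Second, for components we have
\begin{equation}\label{eq:shift}
F_i\cZ(\mu)=\cZ(\mu')\quad\Longrightarrow\quad F_i\cZ(\mu+\bmeta)=\cZ(\mu'+\bmeta).
\end{equation}
For $\mu+\bmeta$ the in-map is a generic map $H_i^{2\eta_i}\oplus\tilde M_i\to H_i^{\eta_i}\oplus M_i$. Splitting off an isomorphism leaves a generic map $H_i^{\eta_i}\oplus\tilde M_i\to M_i$, which is already onto on $\tilde M_i$. So the kernel gains a free summand of rank $\eta_i$, proving \eqref{eq:shift}.

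Let $\cZ(\mu)$ be sporadic. Duality reverses the orientation and the sign of the defect, so we may assume that its defect is at most $0$. Reflect at $1,\dots,n,1,\dots$ as long as the component is large, and suppose that this never stops. Then the defect is zero by \eqref{eq:coxeter}.

Subtract $\bmeta$ from each Jordan type in this sequence. By Theorem \ref{thm:components}(i) we again obtain components, and by the first observation each can be reflected at the next sink. By \eqref{eq:shift} its reflection is the next one. Lemma \ref{lem:eta} now gives $\cZ(\mu)=\overline{\cZ(\bmeta)\oplus\cZ(\mu-\bmeta)}$. As $\mu\ne\bmeta$, this contradicts generic indecomposability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finiteness statement follows from Lemmas \ref{lem:small} and \ref{lem:reach}. In particular, the numbers of parameters of sporadic components are bounded.

Decompose $\cZ$ into generically indecomposable components. By Proposition \ref{prop:plain}, each locally free one is $\cZ(\bmeta)$ or has a dense orbit. Let $W$ be the direct sum of the modules in these dense orbits. It is rigid by \ref{d:orbit} and the vanishing of generic extensions between summands. Locally free modules have projective dimension at most $1$ \cite[Proposition 3.5]{GLS17}, so $W$ is $\tau$-rigid.

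Each sporadic summand uses a block of the core of $\cZ$, whence $s\le\beta$. By the Krull--Schmidt theorem, $c_H(\cZ)=m+\sum_jc_H(\cY_j)$. This yields $\gamma$. The assertion on $\cZ(\bmeta)$ is Lemma \ref{lem:stable}. Finally, $\bmeta$ and all non-zero cores are indivisible, so Theorem \ref{thm:linear} applies to $\cZ(\bmeta)$ and to each $\cY_j$.
\end{proof}

\subsection{Sporadic families}\label{sec:families}

\begin{proof}[Proof of Theorem \ref{thm:list}]
It remains to find a sporadic component without a dense orbit in each non-symmetric type outside \eqref{eq:list}. We work on a subquiver with a distinguished vertex $z$, at first with all arrows pointing towards $z$. Write $x=\varepsilon_z$. We take Jordan types with at most one non-free block at each vertex, so they give components. To a generic module we attach a plane with four lines in general position.

\smallskip
\emph{Types $\tilde B_{\ell}$ with $\ell\ge4$, and $\tilde F_{4,1}$.} Take five consecutive vertices with middle vertex $z$, and $M_z=J_2^2$. The plane is $M_z/xM_z\cong xM_z$. On each arm $u\to v\to z$, the pair $(c_u,c_v)$ is $(2,2)$, $(1,2)$ or $(1,1)$. Take $(d_u,d_v)=(1,3)$, $(2,3)$ or $(1,3)$ respectively. Generically $M_u\subset M_v\subset M_z$.

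In the first two cases the arm supplies the image of $M_v$ in $M_z/xM_z$ and the line $M_u\cap xM_z$. In the third it supplies the image of $M_u$ and the line $M_v\cap xM_z$. The two lines can be chosen arbitrarily.

\smallskip
\emph{Type $\tilde{BD}_\ell$.} Let $z$ be the branch vertex and $M_z=J_2\oplus J_1$. Put a free module of rank one at each of its three neighbours. The plane is $M_z/xM_z$. The lines are the images of the three neighbours and of $\ker x$.

\smallskip
\emph{Type $\tilde{BC}_\ell$ with $\ell\ge2$.} Take $u\to z\leftarrow v$ with $c_v=4$. Let $M_z=J_2\oplus J_1$, and let $M_u$ and $M_v$ be free of rank one. Put $y=\varepsilon_v$. Generically the arrow identifies $M_v/y^2M_v$ with the plane $M_z/xM_z$. The lines are the images of $yM_v$, of $\ker x$ and of $M_u$, and the translate of the last by $1+y$.

\smallskip
\emph{Type $\tilde G_{2,1}$.} Take $u\to z\leftarrow v$ with $c_u=1$. Let $M_u=K^2$, $M_z=J_3\oplus J_1$ and $M_v=J_2$. Generically both arrows are injective. The plane is $\ker x^2/x^2M_z$. The lines are the images of $xM_z$, $\ker x$, $M_v$ and $M_u\cap\ker x^2$.

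\smallskip
In each case the cross-ratio is a non-constant invariant, so there is no dense orbit. A direct decomposition of a generic module induces one of the plane with its lines. Hence one summand vanishes at $z$. That summand is zero, since no arrow kills a non-zero $H_i$-submodule. So these components are sporadic.

For the other orientations we reflect within the subquiver. All out-maps at leaves are injective, so we may reflect there. On an arm $u\to v\to z$, successive reflections at the sources $u,v,u$ run through all four orientations. The second and third out-maps are injective because $M_v\to M_z$ is.
\end{proof}

\begin{example}\label{ex:growth}
In type $\tilde B_\ell$ with $\ell\ge2r+2$, take $2r+1$ consecutive vertices with $c_i=2$, oriented towards the middle one $z$. Consider the component on which the loops generically have maximal rank, in dimension
\[
(1,3,\dots,2r-1,2r,2r-1,\dots,3,1).
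\]
Generically all arrows are injective and $M_z=K^r\oplus xK^r$. Each arm determines a complete flag $(U_j)$ in $K^r$ by intersection with $xK^r$. It also determines a hyperplane $P$, the image of its largest term modulo $x$. Every general pair $((U_j),P)$ occurs, by taking the submodules $(P\cap U_j)\oplus xU_j$.

Two general flags and two general hyperplanes form an indecomposable configuration with $r-1$ parameters. So the component is sporadic and has at least $r-1$ parameters.
\end{example}

\subsection{Generic tameness}\label{sec:tame}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
In affine type, choose a source $j$ and put $\bb_l=\Phi^{hl}\be_j=\be_j+l\kappa\,\partial(\be_j)\bmeta$ for $l\ge0$. These vectors have positive defect. By Lemma \ref{lem:lf}, the component $\cZ(\bb_l)$ is a reflection of $\cZ(\be_j)$, for any symmetrizer. So it is the orbit closure of an indecomposable module.

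(i) An algebra of finite type with minimal symmetrizer is the restriction of an affine one with minimal symmetrizer to a proper subquiver. Its components are not large, so Lemma \ref{lem:small} applies. In affine type there are infinitely many $\cZ(\bb_l)$, and Theorem \ref{thm:main} bounds the number of parameters. In indefinite type there is $\br\in\bZ_{>0}^n$ with $C\br<0$ \cite[Theorem 4.3]{Kac90}. Lemma \ref{lem:stable}, applied to its multiples, gives unbounded numbers of parameters.

(ii) Let $D=\operatorname{diag}(c_i)$ be minimal and $H=H(C,kD,\Omega)$ with $k\ge2$. The element $\epsilon=\sum_i\varepsilon_i^{c_i}$ is central, and $\bar H=H/(\epsilon)$ is $H(C,D,\Omega)$. Let $S$ be the simple module at a sink $i$. Let $\mu_l$ be the Jordan type over $H$ with free part $\bb_l$ and one further block $J_1$ at $i$. Then $\cZ(\mu_l)$ is a component. A module $M$ of this type yields an exact sequence of $\bar H$-modules
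\[
0\to S\to M/\epsilon M\to\epsilon^{k-1}M\to0 .
\]
Let $B$ be the free $\bar H_\circ$-module of rank $\bb_l$. Reduction modulo $\epsilon$ maps $\bV_{\mu_l}$ onto the space $\bV(B,B)\oplus\bV(B,S)$ for $\bar H$. The group $G_{\mu_l}$ acts on it through the automorphisms of $B\oplus S$ preserving $S$. Comparing dimensions, with the forms of $\bar H$, gives
\[
c_H(\cZ(\mu_l))\ge-q(\bb_l)-\langle\bb_l,\rk S\rangle-1 .
\]
Here $q(\bb_l)=c_j$, and $\langle\bb_l,\rk S\rangle\to-\infty$ because $\partial(\rk S)<0$. So the numbers of parameters are unbounded.

For generic $M$ the module $\epsilon^{k-1}M$ is indecomposable. If $M$ decomposed, one summand would therefore have no free block and would equal $S$. Then $\cZ(\mu_l)=\overline{\cZ(\bb_l)\oplus\cO(S)}$ would have a dense orbit. Hence $\cZ(\mu_l)$ is generically indecomposable for large $l$.
\end{proof}

\end{document}
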